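# Optimal recovery thresholds for secure coded matrix multiplication, and the asymptotic capacity of coded PIR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sources secret-share batches of matrices A and B, securely against X_A and X_B colluding servers. Each server receives a 1/K_A fraction of the size of A and a 1/K_B fraction of the size of B, and returns a 1/K_C fraction of the size of AB. We prove that when X_A, X_B ≥ 1, every straggler-tolerant scheme with a linear decoder has recovery threshold

$$R\ \ge\ K_A+K_B+K_C-\min(K_A,K_B,K_C)+X_A+X_B-1.$$

The encoders and servers are arbitrary. The bound is attained whenever the K's are integers and the smallest divides the other two. For long inner dimension, we prove that cross-subspace alignment codes are optimal with no linearity assumption at all.

We also prove that the asymptotic capacity of X-secure, T-private information retrieval from K-coded MDS storage on N servers is 1 − (K+X+T−1)/N. This settles the asymptotic conjectures of Freij-Hollanti et al., Tajeddine et al., and Jia and Jafar. The converse covers every storage code that encodes messages separately, including non-MDS and nonlinear codes.

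## 1. The problems and previous results

Throughout, 𝔽 = 𝔽_q, logarithms are to base q, and random variables take finitely many values.

### 1.1 Secure batch matrix multiplication

The inputs are A = (A_1,…,A_L) and B = (B_1,…,B_L), with A_i ∈ 𝔽^{λ×κ} and B_i ∈ 𝔽^{κ×μ}. A master wants AB = (A_1B_1,…,A_LB_L). A *scheme* has the following properties.

- Two sources independently apply arbitrary randomized maps to A and B. This gives shares Ã_n and B̃_n for servers n = 1,…,N.
- The law of any X_A shares of A does not depend on A. The law of any X_B shares of B does not depend on B.
- Server n returns an answer Y_n. It is a function of Ã_n, B̃_n and of randomness that the servers share independently of the sources.
- Any R answers determine AB, where R ≤ N.
- The alphabets of Ã_n, B̃_n and Y_n have log-size at most Lλκ/K_A, Lκμ/K_B and Lλμ/K_C, where K_A, K_B, K_C are positive reals.

This includes the strongly secure schemes of Chen, Jia, Wang and Jafar [1], in which messages between servers are independent of the inputs and shares. That model also requires that the master learn nothing beyond AB. Our construction meets this requirement, and our lower bounds do not need it. In the lower bounds we fix the servers' randomness to one value.

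The *decoder is linear* if the answer alphabets are 𝔽-vector spaces and AB is a linear function of any R answers. The *servers are bilinear* if all alphabets are 𝔽-vector spaces and Y_n is bilinear in (Ã_n, B̃_n).

Known constructions include cross-subspace alignment (CSA) codes [1, 2, 3], Lagrange codes [4], MatDot and entangled polynomial codes [5, 6], and the DFT scheme [7]. The best converses I know of are the following.

- Jia and Jafar [8] found the optimal download for long inner dimension when upload is unconstrained. Fosli et al. [9] did the same for linear homomorphic secret sharing.
- Yu, Maddah-Ali and Avestimehr [6] split A into m×p blocks and B into p×n blocks, without security. For m = 1 or n = 1, they proved that the threshold pmn+p−1 is optimal among codes that take linear combinations of blocks. For general encoders and decoders they proved optimality only within a factor of 2.
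- Makkonen and Hollanti [10] and D'Oliveira et al. [11] proved bounds for secure schemes. They assume linear decoding and that each server multiplies one linear combination of blocks and masks by another.

### 1.2 Coded private information retrieval (PIR)

There are M messages W_1,…,W_M, each of entropy ℓ. Server n stores S_n = (S_{n,1},…,S_{n,M}). The messages are *coded separately*: the tuples D_m = (W_m, S_{1,m},…,S_{N,m}) are mutually independent. Any X ≥ 0 shares of a message are independent of that message.

To retrieve W_θ, a user draws queries Q_1,…,Q_N independently of the data. The law of any T ≥ 1 queries does not depend on θ. Server n returns a function Y_n of (Q_n, S_n), and we require

$$H(W_\theta\mid Y_1,\dots,Y_N,Q_1,\dots,Q_N)\le\varepsilon\ell .$$

The rate is ℓ/∑_n H(Y_n | Q_n). This is at least the rate defined through answer lengths.

Suppose every share has entropy ℓ/K. The capacity as M → ∞ was conjectured to be 1 − (K+X+T−1)/N by Freij-Hollanti et al. [12] for X = 0, and by Jia and Jafar [13] in general. Tajeddine et al. [14] made the corresponding conjecture with faulty servers.

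For MDS storage, the conjecture is known when T = 1 and X = 0 [15], when K = 1 [16], and for linear schemes of "full support rank" with X = 0 [17, 18]. The finite-M formula proposed in [12] is false [19]. For non-MDS storage, see the bounds in [20, 21].

## 2. New results

Consider the three inequalities

$$R\ge K_A+K_C+X_A+X_B-1\qquad\text{if }X_B\ge1,\tag{AC}$$

$$R\ge K_B+K_C+X_A+X_B-1\qquad\text{if }X_A\ge1,\tag{BC}$$

$$R\ge K_A+K_B+X_A+X_B-1\qquad\text{if }N>R.\tag{AB}$$

**Theorem 1 (converse).**

(a) Every scheme with a linear decoder satisfies (AC), (BC) and (AB). This holds for all q, L, λ, κ, μ and for arbitrary encoders and servers.

(b) Fix all parameters except κ. If schemes of any kind exist for arbitrarily large κ, then (AC) and (BC) hold.

(c) If the schemes in (b) have bilinear servers, then (AB) also holds, for arbitrary encoders and decoders.

**Theorem 2 (construction).** Let K_A, K_B, K_C be positive integers dividing L, and put

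$$R=K_A+K_B+K_C-\gcd(K_A,K_B,K_C)+X_A+X_B-1 .$$

For all N ≥ R and q ≥ N+L there is a scheme with threshold R and a linear decoder, in which the master learns only AB.

Theorem 2 is a routine variant of CSA codes, included to show that Theorem 1 is tight. Together they have the following consequences.

1. **The exact threshold.** Let X_A, X_B ≥ 1, and let the K's be integers whose minimum is at most the gcd of the other two. Optimize over fields and batch sizes. Then the least threshold with N > R and linear decoding is the value in the abstract. To attain it, raise the smallest K to that gcd and apply Theorem 2.
2. **CSA codes are optimal.** Let K_A = K_B = K divide K_C, and let X_A = X_B = X ≥ 1. The threshold K+K_C+2X−1 of the unpartitioned codes of [1] cannot be improved with a linear decoder. For large κ it cannot be improved by any scheme. This includes Lagrange codes, where K_C = K.
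3. **The factor 2 in [6] disappears for long inner dimension.** Their model has bilinear servers, with K_A = pm and K_B = pn. Suppose m = 1 or n = 1, and fix the outer dimensions and q ≥ N ≥ pmn+p−1. For large κ, the optimal threshold over all encoders and decoders is exactly pmn+p−1.

**Theorem 3 (PIR).** Let α be the average over n of max_m H(S_{n,m}), and let γ be the average over n of H(Y_n | Q_n). Every PIR scheme satisfies

$$(1-\varepsilon)\ell\ \le\ \Big(1+\frac1M\Big)(N-X-T+1)^+\,\frac{\alpha\gamma}{\alpha+\gamma}\ +\ \frac{2(T-1)\gamma}{M+1}.$$

For X = 0, T = 1 and ε = 0, this says that **storage rate plus retrieval rate is at most 1 + 1/M**.

**Corollary 4.** Let K be a positive integer, and let each share have entropy at most ℓ/K. Over all storage codes, fields and message sizes, the capacity as M → ∞ is

$$\Big(1-\frac{K+X+T-1}{N}\Big)^+ .$$

With U unresponsive and β Byzantine servers, and with download counted over the N−U responding servers, the zero-error asymptotic capacity is

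$$\Big(1-\frac{K+X+T+2\beta-1}{N-U}\Big)^+ .$$

By transposition, (BC) follows from (AC), so we prove only (AC) and (AB).

## 3. Proof of Theorem 3

The idea is to query the same database many times. By privacy, the entropy of one server's answers cannot depend on which messages were requested.

Partition the servers into sets 𝒳, 𝒯, 𝒩 of sizes X, T−1 and N−X−T+1. If there are too few servers, shrink 𝒳 and 𝒯 and take 𝒩 empty. Put α_n = max_m H(S_{n,m}), γ_n = H(Y_n | Q_n) and γ_𝒯 = ∑_{n∈𝒯} γ_n.

Given requests θ_1, θ_2,…, draw Q_𝒯 once. Conditionally on it, draw the full query tuples Q^1, Q^2,… independently, each from its correct conditional law. The servers in 𝒯 then give the same answers Y_𝒯 every time.

For n ∈ 𝒩, privacy for 𝒯 ∪ {n} shows that the law of (Q_𝒯, Q_n^1, Q_n^2,…) does not depend on the requests. Hence neither does

$$r_n(k,l)=H\big(Y_n^1,\dots,Y_n^l\ \big|\ Q_{\mathcal T},\,Q_n^1,\dots,Q_n^l,\ S_{n,k+1},\dots,S_{n,M}\big).$$

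Only k shares remain unknown here, and there are l answers. Therefore

$$r_n(k,l)\le\min(k\alpha_n,\ l\gamma_n).\tag{1}$$

Fix m ≤ M and request messages m, m−1,…,1 in that order. Let C consist of S_𝒳 and all the queries. For 0 ≤ k ≤ m put

$$J_k=H\big(Y_{\mathcal T},Y_{\mathcal N}^1,\dots,Y_{\mathcal N}^{m-k}\ \big|\ D_{>k},C\big).$$

Then J_0 = 0 and J_m ≤ γ_𝒯.

Let 1 ≤ k ≤ m and l = m−k, so request l+1 is for W_k. Consider

$$G=H\big(Y_{\mathcal T},Y_{\mathcal N}^1,\dots,Y_{\mathcal N}^{l+1}\ \big|\ D_{>k},C\big).$$

The difference G − J_{k−1} is the conditional mutual information between these answers and D_k. By security and separate coding, H(W_k | D_{>k}, C) = ℓ. The answers of 𝒳 are functions of C, so correctness gives

$$G\ge J_{k-1}+(1-\varepsilon)\ell .$$

In the other direction, use the chain rule and subadditivity, and drop some conditioning:

$$G\le J_k+\sum_{n\in\mathcal N}H\big(Y_n^{l+1}\mid Y_n^{\le l},Q_{\mathcal T},Q_n^{\le l+1},S_{n,>k}\big)=J_k+\sum_{n\in\mathcal N}\big[r_n(k,l+1)-r_n(k,l)\big].$$

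Combine the two bounds and sum over k. The J's telescope, leaving

$$m(1-\varepsilon)\ell\le\gamma_{\mathcal T}+\sum_{n\in\mathcal N}\sum_{k=1}^m\big[r_n(k,m-k+1)-r_n(k,m-k)\big].$$

The functions r_n are the same for every m. Summing over m = 1,…,M therefore telescopes again:

$$\frac{M(M+1)}2(1-\varepsilon)\ell\le M\gamma_{\mathcal T}+\sum_{n\in\mathcal N}\sum_{k=1}^M r_n(k,M+1-k).$$

The function x ↦ min(xα_n, (M+1−x)γ_n) is concave and vanishes at 0 and M+1. Its sum over the integers in between is thus at most its integral, which is ½(M+1)²α_nγ_n/(α_n+γ_n), with 0/0 read as 0. By (1),

$$(1-\varepsilon)\ell\le\Big(1+\frac1M\Big)\sum_{n\in\mathcal N}\frac{\alpha_n\gamma_n}{\alpha_n+\gamma_n}+\frac{2\gamma_{\mathcal T}}{M+1}.$$

Finally, average over the partitions of the servers and use concavity of (x,y) ↦ xy/(x+y). ∎

**Proof of Corollary 4.** For a scheme of rate r, Theorem 3 gives

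$$1-\varepsilon\le\Big(1+\frac1M\Big)\frac{(N-X-T+1)^+}{K+Nr}+\frac{2(T-1)}{(M+1)Nr}.$$

This inequality does not involve ℓ or q. As ε → 0 and M → ∞, every positive limit point of r satisfies K + Nr ≤ N−X−T+1.

With faults, any N−U−2β honest answers from the responding servers must determine W_θ. Otherwise, two databases with different W_θ would have answer vectors differing in at most 2β places. Both could then be corrupted into the same vector. Now apply the preceding bound to the N−U−2β responding servers with the smallest γ_n.

Both rates are achieved with MDS storage by [13, Theorem 1]. ∎

## 4. Proof of Theorem 1(a)

### 4.1 Inequality (AC)

Keep R servers. We build a PIR scheme on them with X = X_A and T = X_B.

A message consists of μ independent uniform inputs A, each encoded independently. Thus ℓ = μLλκ and α ≤ ℓ/K_A. The database holds inputs A^{(1)},…,A^{(Mμ)}.

The user independently encodes inputs B^{(1)},…,B^{(Mμ)}, and each server returns the sum of its Mμ answers. By linearity, the user decodes ∑_i A^{(i)}B^{(i)}. With suitable 0/1 matrices B^{(i)}, this sum consists of any μ prescribed columns of the database, in every batch position.

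So κ independent runs retrieve a whole message, and γ ≤ ℓ/K_C. Letting M → ∞ in Theorem 3 gives K_A+K_C ≤ (R−X_A−X_B+1)^+. This is (AC). ∎

### 4.2 Inequality (AB)

Keep R+1 servers. Freeze the A-shares of X_A of them to a value of positive probability. By security, every A has an encoding consistent with that value; choose one. Do the same for B on X_B other servers, or on all the remaining servers if there are fewer.

The encoders are now deterministic, and each frozen server's answer depends on A alone or on B alone. Since AB is not a function of A plus a function of B, some server is unfrozen. So there are m = R+1−X_A−X_B ≥ 1 unfrozen servers, and the decoder can omit any one of them.

Inequality (AB) now follows from the next proposition, applied with all inputs, a = 1/K_A and b = 1/K_B. The version for subsets of inputs is needed in Section 6.

**Proposition 5.** Let Ω_A and Ω_B be sets of inputs of log-sizes ω_A·Lλκ and ω_B·Lκμ. For n ∈ [m], let f_n and g_n be functions on Ω_A and Ω_B whose ranges have log-size at most a·Lλκ and b·Lκμ. Suppose that for each j ∈ [m] there is an identity

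$$AB=\xi_j(A)+\eta_j(B)+\sum_{n\ne j}z_{j,n}\big(f_n(A),g_n(B)\big)\quad\text{on }\Omega_A\times\Omega_B .\tag{2}$$

Then m·ab/(a+b) ≥ ω_A+ω_B−1.

The proof builds an entropy analogue of the Harder–Narasimhan filtration of a quiver representation.

*Proof.* Regard partitions of Ω_A and Ω_B as random variables under the uniform laws. Write E ≤ E′ if E is a function of E′. Write ∨ for the common refinement, ∧ for the finest common coarsening, and 0 for the trivial partition.

For partitions E of Ω_A and F of Ω_B, put ρ(E) = H(E)/(Lλκ) and σ(F) = H(F)/(Lκμ). Both functions are strictly increasing. Both are submodular, since H(E∧E′) ≤ I(E;E′).

**Step 1: splitting pairs.** Say that (E,F) *splits* a function z if

$$z(A,B)-z(A',B)-z(A,B')+z(A',B')=0$$

whenever A, A′ share an E-class and B, B′ share an F-class. Let 𝓛_n be the set of pairs that split z_{j,n}(f_n,g_n) for all j ≠ n. We use four facts.

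(i) 𝓛_n is closed under refinement, and contains (f_n,0) and (0,g_n).

(ii) If (E,F) and (E′,F′) lie in 𝓛_n, then so do (E∧E′, F∨F′) and (E∨E′, F∧F′). Indeed, two points in a class of E∧E′ are joined by a chain of E-steps and E′-steps, and the four-term difference telescopes along the chain. The second pair is symmetric.

(iii) If a pair lies in 𝓛_k for every k ≠ n, then it splits AB, by (2) with j = n. It therefore lies in 𝓛_n too, by (2) with j ≠ n.

(iv) If (E,F) splits AB, then ρ(E)+σ(F) ≥ ω_A+ω_B−1.

To prove (iv), let P_i ⊂ 𝔽^κ be the span of the rows of all A_i−A′_i with A, A′ in one E-class. Define P′_i from the columns of the B_i−B′_i in the same way. Splitting means P_i ⊥ P′_i, so dim P_i + dim P′_i ≤ κ. Each E-class has log-size at most λ∑_i dim P_i, so

$$\omega_A-\rho(E)\le\frac{1}{L\kappa}\sum_i\dim P_i .$$

Adding the corresponding bound for F proves (iv).

**Step 2: cheapest pairs form a chain.** For t ∈ [0,1], give (E,F) the cost tρ(E)+(1−t)σ(F). Let φ_n(t) be the minimum cost in 𝓛_n. By (i), φ_n(t) ≤ min(ta, (1−t)b). Hence

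$$\varphi_n(0)=\varphi_n(1)=0,\qquad\int_0^1\varphi_n\le\frac{ab}{2(a+b)}.\tag{3}$$

Let (E,F) be cheapest at t and (E′,F′) cheapest at t′ > t. By submodularity, the cost of (E∨E′, F∧F′) at t plus the cost of (E∧E′, F∨F′) at t′ is at most

$$\varphi_n(t)+\varphi_n(t')-(t'-t)\big[\rho(E')-\rho(E\wedge E')+\sigma(F)-\sigma(F\wedge F')\big].$$

Both pairs lie in 𝓛_n, so the bracket vanishes. Thus E′ ≤ E and F ≤ F′.

There are finitely many pairs. So we can choose cheapest pairs (E_n(t), F_n(t)) that are piecewise constant in t, with E_n decreasing and F_n increasing. By (3), E_n is trivial near t = 1 and F_n is trivial near t = 0. Put E(t) = ⋁_n E_n(t) and F(t) = ⋁_n F_n(t).

**Step 3: each joint jump is at most half the sum of the individual jumps.** Fix a breakpoint t ∈ (0,1). Write (E_n^+, F_n^−) for server n's pair just before t and (E_n^−, F_n^+) for its pair just after. By continuity both are cheapest at t, so

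$$d_n:=t\,[\rho(E_n^+)-\rho(E_n^-)]=(1-t)\,[\sigma(F_n^+)-\sigma(F_n^-)].$$

Let E^± and F^± be the joins over all servers. For a given n, put

$$U=E^-\vee\bigvee_{k<n}E_k^+,\qquad V=F^-\vee\bigvee_{k>n}F_k^+ .$$

The pair (U,V) refines (E_k^+, F_k^−) for k < n, and refines (E_k^−, F_k^+) for k > n. By (iii), it lies in 𝓛_n.

Apply (ii) to (U,V) and (E_n^+, F_n^−) to get (U∧E_n^+, V) ∈ 𝓛_n. Apply (ii) to this pair and (E_n^−, F_n^+) to get

$$(U\wedge E_n^+,\ V\wedge F_n^+)\in\mathcal L_n .$$

Write u_n = ρ(U∨E_n^+) − ρ(U) and v_n = σ(V∨F_n^+) − σ(V). By submodularity, the last pair costs at most

$$t\,[\rho(E_n^+)-u_n]+(1-t)\,[\sigma(F_n^+)-v_n].$$

It costs at least as much as (E_n^−, F_n^+). Therefore tu_n + (1−t)v_n ≤ d_n. The u_n and v_n telescope when summed over n, giving

$$t\,[\rho(E^+)-\rho(E^-)]+(1-t)\,[\sigma(F^+)-\sigma(F^-)]\le\sum_n d_n .\tag{4}$$

**Step 4: integrate.** Sum over the breakpoints and use summation by parts. The left side of (4) sums to ∫[ρ(E(t))+σ(F(t))]dt. By (iii) and (iv), this is at least ω_A+ω_B−1.

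In the same way, 2d_n sums to

$$\int_0^1[\rho(E_n)+\sigma(F_n)]\,dt=\int_0^1[2\varphi_n+(1-2t)\varphi_n']\,dt=4\int_0^1\varphi_n\,dt .$$

Here we used φ′_n = ρ(E_n) − σ(F_n) and integrated by parts. By (3), the right side of (4) sums to at most m·ab/(a+b). ∎

## 5. Proof of Theorem 1(b)

With a nonlinear decoder, answers cannot be added as in Section 4.1. The encoder may also mix all the columns of A, so Theorem 3 does not apply. We again query repeatedly, and now estimate how long a fresh product stays unpredictable.

All asymptotics are as κ → ∞. Put Λ = Lλ and ℓ = Λμ.

### 5.1 A lemma on repeated observations

**Lemma 6.** Let A be uniform on a subset of 𝔽^{Λ×κ} whose density is bounded away from zero. Let Q_1, Q_2,… be i.i.d. and independent of A. Let Ψ_i = ψ(Q_i, A), where ψ takes O(1) values, and write O_t = (Q_i, Ψ_i)_{i≤t}. Assume that H(A | O_{2κ}) = o(κ).

Put Δ = H(Ψ_1 | Q_1) and u_t = H(AB | B, O_t), where B ∈ 𝔽^{κ×μ} is uniform and independent of everything else. Then u_0 = ℓ − o(1), and

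$$\sum_{t\ge0}u_t\ \ge\ (1-o(1))\,\frac{\ell\Lambda\kappa}{\Delta}.$$

*Proof.* The hypotheses give Λ/2 − o(1) ≤ Δ = O(1). Fix ε > 0, put G = ⌈2/ε⌉, and let t_i = i⌈εκ⌉ for 0 ≤ i ≤ G.

**Concentration.** For a row vector c ∈ 𝔽^Λ, let P(cA | O_t) denote the posterior probability of the true value of cA. Put f_{c,t} = −log P(cA | O_t) and g_{c,t} = 𝔼[f_{c,t} | A].

Let O′ be O_t with observation i deleted. By Bayes' rule, deleting that observation changes f_{c,t} by

$$\log P(\Psi_i\mid cA,Q_i,O')-\log P(\Psi_i\mid Q_i,O').$$

Each term has second moment O(1), because Ψ_i takes O(1) values. The Efron–Stein inequality, applied to the Q_i conditionally on A, gives 𝔼(f_{c,t} − g_{c,t})² = O(t). Hence the event

$$\mathcal E=\{\,|f_{c,t_i}-g_{c,t_i}|\le\tfrac12\kappa^{2/3}\text{ for all }c\text{ and }i\,\}$$

has probability 1 − o(1).

**The known subspaces.** Put V_0 = 0 and V_G = 𝔽^Λ. For 0 < i < G, let V_i be the span of all c such that g_{c,t_k} ≤ κ^{2/3} for some 1 ≤ k ≤ i.

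The chain Z = (V_i)_i is a function of A taking O(1) values. Write V_iA = (cA)_{c∈V_i} and δ_i = 𝔼[dim V_i − dim V_{i−1}], so that ∑_i δ_i = Λ. We claim that

$$H(V_iA\mid Z)=\kappa\,\mathbb E\dim V_i-O(1),\tag{5}$$

$$H(V_iA\mid O_{t_i},Z)=o(\kappa),\tag{6}$$

$$u_{t_i}\ge\mu\,\mathbb E\operatorname{codim}V_i-o(1).\tag{7}$$

Equation (5) follows from H(A | Z) = Λκ − O(1), since each row contributes at most κ.

For i = G, (6) is a hypothesis. For i < G, on 𝓔 the space V_i has a basis of vectors c for which cA lies in a list of log-size at most 2κ^{2/3}. The list is determined by c and O_{t_k} for some k ≤ i. Naming the basis, the indices k and the list positions takes O(κ^{2/3}) symbols. The complement of 𝓔 contributes o(κ). This proves (6).

For (7), write O = O_{t_i}. Let A′ be a conditionally independent copy of A given (O,Z). Let η be the conditional probability that cA = cA′ for some c ∉ V_i.

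For c ∉ V_i, on 𝓔 we have f_{c,t_i} ≥ κ^{2/3}/2. When i = 0, this follows from the density assumption. Also P(cA | O,Z) ≤ P(cA | O)/P(Z | O), and 𝔼[1/P(Z | O)] = O(1). A union bound over c gives 𝔼η = o(1).

If cA ≠ cA′ for all c ∉ V_i, then A−A′ has rank at least codim V_i. So, given (O,Z), the probability that AB = A′B is at most q^{−μ codim V_i} + η. Shannon entropy is at least collision entropy, and Jensen's inequality now gives

$$u_{t_i}\ge\mathbb E\big[-\log\big(q^{-\mu\operatorname{codim}V_i}+\eta\big)\big].$$

This proves (7). The case i = 0 gives u_0 = ℓ − o(1).

**Learning early is expensive.** This step follows the converse for priority encoding [22]. Put

$$h_i(t)=H(\Psi_1,\dots,\Psi_t\mid Q_1,\dots,Q_t,\,Z,\,V_iA).$$

By exchangeability, h_i(t)/t is nonincreasing in t. By (5) and (6),

$$h_{i-1}(t_i)=h_i(t_i)+\delta_i\kappa-o(\kappa).$$

Start from Δ ≥ h_0(t_1)/t_1 and apply these two facts alternately. This gives

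$$\Delta\ge\sum_{i=1}^G\frac{\delta_i\kappa}{t_i}-o(1).$$

By Cauchy–Schwarz, ∑_i δ_it_i ≥ Λ²κ/(Δ+o(1)). Since u_t is nonincreasing, (7) yields

$$\sum_tu_t\ \ge\ t_1\sum_{i=1}^Gu_{t_i}\ \ge\ \mu\sum_{i=1}^G\delta_i(t_i-t_1)-o(\kappa)\ \ge\ \frac{\ell\Lambda\kappa}{\Delta}-\varepsilon\ell\kappa-o(\kappa).$$

As ε was arbitrary, the lemma follows. ∎

### 5.2 Inequality (AC) for arbitrary schemes

Keep R servers. Partition them into 𝒳, 𝒯, 𝒩 as in Section 3, with X = X_A and T = X_B. Put m = |𝒩| and γ = mℓ/K_C.

Freeze the A-shares on 𝒳, and choose one consistent encoding of each A. Freeze the B-shares on 𝒯, and encode every B conditionally on that value. By security, for n ∈ 𝒩 the law of B̃_n still does not depend on B.

The answers of 𝒯 are now functions of A with O(1) possible values. Take A uniform on the preimage of the most common value. Then AB is determined by the B-shares and the answers of 𝒩.

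Stack A_1,…,A_L into one Λ×κ matrix. In one *round*, draw a uniform B ∈ 𝔽^{κ×μ}, set B_1 = ⋯ = B_L = B, and run the scheme j times with independent encodings of B. Here j is a fixed integer.

Let Q_i consist of B and all its shares in round i. Let Ψ_i consist of the answers of 𝒩 in that round. Lemma 6 applies, because the columns drawn in 2κ rounds span 𝔽^κ with probability at least 1 − q^{−κ}.

For a fresh run, put e_t = ∑_{n∈𝒩} H(Y_n | B̃_n, O_t). Then u_t ≤ e_t ≤ γ. In particular γ ≥ ℓ, so m ≥ 1.

**Storage bounds the sum of the e_t.** Given its B-shares, all the answers of server n together have entropy at most H(Ã_n). Its B-shares are i.i.d. and independent of A. So each of its j answers in round t, conditioned on its own earlier answers and its B-shares, has entropy at least H(Y_n | B̃_n, O_t). The chain rule gives

$$j\sum_{t\ge1}e_t\le\frac{m\Lambda\kappa}{K_A}.\tag{8}$$

**The runs in a round overlap.** Put Δ_t = H(Ψ_{t+1} | Q_{t+1}, O_t). Given (Q_{t+1}, O_t), each run in round t+1 has entropy at most e_t. Each run also determines the same product AB, which has entropy u_t. Hence

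$$\Delta_t\le u_t+j(e_t-u_t).\tag{9}$$

Also ∑_t Δ_t = lim_t I(A; O_t) = H(A) = Λκ − O(1). Summing (9) and using (8), we get

$$\frac{m\Lambda\kappa}{K_A}\ \ge\ \Lambda\kappa+(j-1)\sum_{t\ge0}u_t-O(1).$$

At t = 0, (9) gives Δ ≤ jγ − (j−1)ℓ + o(1). Apply Lemma 6, divide by Λκ, and let κ → ∞:

$$\frac m{K_A}\ \ge\ 1+\frac{(j-1)\ell}{j\gamma-(j-1)\ell}.$$

This rearranges to K_A + (1−1/j)K_C ≤ m = R−X_A−X_B+1. Letting j → ∞ proves (AC). ∎

## 6. Proof of Theorem 1(c)

We show that an arbitrary decoder is affine on a large set of inputs.

We use the following consequence of the Balog–Szemerédi–Gowers theorem and the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [23].

> For each prime p there is a constant C with this property. Suppose S, S′ ⊂ 𝔽_p^d, K ≥ 2 and |S′| ≤ K|S|. Suppose at least |S|²/K pairs from S have their difference in S′. Then there is a subspace H with |H| ≤ |S|, one of whose cosets contains at least K^{−C}|S| points of S.

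The next lemma is the approximate duality argument of Ben-Sasson, Lovett and Ron-Zewi [24]; see also [25]. We include a proof of the form we need. Let χ be a nontrivial additive character of 𝔽_p.

**Lemma 7.** Fix p and δ > 0. Suppose P, P′ ⊂ 𝔽_p^d satisfy |𝔼_{x∈P, y∈P′} χ(x·y)| ≥ δ. Then x·y is constant on a product of subsets of P and P′, each of relative density p^{−o(d)}.

*Proof.* Fix ε > 0, and let Spec(η) = {x : |𝔼_{y∈P′} χ(x·y)| ≥ η}. Put η_1 = δ/2 and η_{i+1} = η_i²/2. The set S_1 = P ∩ Spec(η_1) has density at least η_1 in P.

Suppose S_i ⊂ Spec(η_i). By Cauchy–Schwarz, at least an η_{i+1} fraction of the pairs from S_i have their difference in Spec(η_{i+1}). Dyadic pigeonholing gives a set S_{i+1} of such differences that accounts for an Ω(1/d) fraction of all pairs, and whose elements have equally many representations up to a factor of 2.

Some i ≤ 1+1/ε has |S_{i+1}| ≤ p^{εd}|S_i|. For large d, the quoted result gives a coset x_0+H that contains a p^{−Cεd} fraction of S_i, with |H| ≤ |S_i|. For independent uniform y, y′ ∈ P′,

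$$\Pr[y-y'\in H^\perp]\ \ge\ \mathbb E_{x\in x_0+H}\,|\mathbb E_y\chi(x\cdot y)|^2\ \ge\ \eta_i^2p^{-C\varepsilon d}.$$

So some coset of H^⊥ contains at least this fraction of P′. On the product of the two cosets, x·y is a function of x plus a function of y. We make it constant at the cost of a factor p in each density.

Now descend from i to 1. Suppose x·y is constant on T×T′, where T has density τ in S_{k+1}. An Ω(τ/d) fraction of the pairs (s,s′) from S_k have s−s′ ∈ T. Fix the best s′, and restrict T′ to the most common value of s′·y. Then s·y is constant on a subset of S_k of density Ω(τ/d), times the restricted T′.

At S_1, both densities are at least p^{−Cεd}d^{−O(1/ε)}. Since ε was arbitrary, the lemma follows. ∎

Now keep R+1 servers and fix the encodings as in Section 4.2. Let p be the characteristic of 𝔽. Let Φ(A,B) ∈ 𝔽_p^D list all the answers together with AB, so D = O(1).

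The servers are bilinear. Hence every 𝔽_p-linear functional of Φ has the form x(A)·y(B), with vectors of length O(κ). We can make x and y injective by appending (A,0) and (0,B).

Begin with the set of all input pairs. Suppose some functional ζ∘Φ is nonconstant on the current product set and satisfies |𝔼χ(ζ∘Φ)| ≥ p^{−D}. Then use Lemma 7 to pass to a product subset on which it is constant. Each step enlarges the space of constant functionals, so there are at most D steps. We end with a set Ω_A×Ω_B for which ω_A, ω_B = 1 − o(1).

On this set, the law of Φ, viewed on its affine hull, has all nontrivial Fourier coefficients below p^{−D} in absolute value. By Fourier inversion, every point of the hull has positive probability. So the image of Φ is an affine subspace.

On that subspace, AB is determined by any R answers, and is therefore an 𝔽_p-affine function of them. For large κ some server is unfrozen, since otherwise (0,0) would split AB, contradicting fact (iv). So the identities (2) hold on Ω_A×Ω_B, and Proposition 5 gives

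$$\frac{R+1-X_A-X_B}{K_A+K_B}\ge1-o(1).$$

Letting κ → ∞ proves (AB). ∎

## 7. Proof of Theorem 2

Let g = gcd(K_A,K_B,K_C), and choose distinct elements s_1,…,s_L, x_1,…,x_N of 𝔽. Cut [L] into consecutive intervals in four ways: *A-groups* of length K_A, *B-groups* of length K_B, *C-groups* of length K_C, and *cells* of length g. Each cell I lies in a single A-group a(I), a single B-group b(I) and a single C-group.

For each A-group a, the first source draws a uniform matrix polynomial P_a of degree less than K_A+X_A, subject to P_a(s_i) = A_i for i ∈ a. Server n receives the values P_a(x_n). Any X_A servers see uniform values. The second source does the same, with polynomials P′_b of degree less than K_B+X_B.

For each C-group c, the servers share an independent uniform matrix polynomial Z_c of degree less than R that vanishes at s_i for i ∈ c. This is the noise alignment of [1]. Server n returns the value at x_n of

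$$Y_c(x)=Z_c(x)+\sum_{\text{cells }I\subset c}P_{a(I)}(x)\,P'_{b(I)}(x)\prod_{i\in c\setminus I}(x-s_i).$$

The degree of Y_c is at most

$$(K_A+X_A-1)+(K_B+X_B-1)+(K_C-g)=R-1 .$$

So any R answers determine Y_c linearly. For i ∈ c, the value Y_c(s_i) is a known nonzero multiple of A_iB_i.

Given the inputs, the polynomials Y_c are independent and uniform subject to these values. Hence the master learns only AB. The shares and answers have the required sizes. ∎

## 8. Scope

Some hypothesis on the decoder or on κ is necessary in Theorem 1. Take square matrices and X_A = X_B = X ≥ 1, and let the servers forward their polynomial shares, so that the master does the multiplication. This gives K_A = K_B = R−X and K_C = (R−X)/2, which violates (AC).

The bounds do not charge for server computation. They therefore do not replace bounds that assume one block product per server, such as the tensor-rank bound of [6] or the bounds of [11].

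The following questions are not settled here:

- whether (AB) holds for large κ when both the servers and the decoder are arbitrary;
- the exact threshold when the smallest K exceeds the gcd of the other two;
- Theorem 3 for jointly encoded messages, and the exact PIR capacity for finite M.
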